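# No coexistence in competing first-passage percolation when one limit shape contains the other

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two competing first-passage infections on $\mathbb Z^d$ with unrelated passage-time laws, one of which is sped up by a factor $\lambda$. They can coexist when their limit shapes cross. When one shape lies strictly inside the other, we rule out coexistence for all but countably many $\lambda$, in every dimension. In the plane we rule it out for every such $\lambda$, provided the smaller shape is differentiable or strictly convex and the faster law has no atoms. This contains the recent theorem of Amir, Elboim and Kozma on the Richardson model.

The proof shows that a sublinear advantage is enough for the faster species to win, even though the slower one may be quicker on individual edges.

## 1. Introduction

Let $d\ge2$. Let $\{X_e\}$ and $\{Y_e\}$ be two independent i.i.d. families of strictly positive weights on the edges of $\mathbb Z^d$, each with a finite exponential moment. Fix $\lambda>0$.

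A red and a blue infection start from two distinct vertices. Red crosses an edge $e$ in time $X_e$, and blue crosses it in time $Y_e/\lambda$. Each vertex keeps the color that reaches it first and transmits only that color. Ties go to a color fixed in advance. We write $W$ and $S$ for the final red and blue sets, and $\mathscr C_\lambda$ for the event that both are infinite.

For exponential weights of mean one this is the two-type Richardson model. Häggström and Pemantle [7] conjectured that it allows coexistence only at $\lambda=1$. For two different laws there need not be any $\lambda$ at which the speeds agree, because their ratio depends on the direction. Let $\mu$ and $\nu$ be the limiting norms of first-passage percolation (FPP) with weights $X$ and $Y$, and put
$$\lambda_-:=\min_{x\ne0}\frac{\nu(x)}{\mu(x)},\qquad \lambda_+:=\max_{x\ne0}\frac{\nu(x)}{\mu(x)}.$$
Thus $\lambda>\lambda_+$ means that the red limit shape lies in the interior of the blue one.

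**Theorem 1.** *Let $d\ge2$.*

1. *If $\lambda_-<\lambda<\lambda_+$, then suitable starting vertices make $\mathbb P(\mathscr C_\lambda)$ arbitrarily close to $1$.*
2. *For any starting vertices, almost surely $\mathscr C_\lambda$ holds for at most one $\lambda>\lambda_+$ and at most one $\lambda<\lambda_-$. In particular, $\mathbb P(\mathscr C_\lambda)=0$ for all but countably many $\lambda\notin[\lambda_-,\lambda_+]$.*

Call a norm *regular* if its unit ball is strictly convex or if it is differentiable away from the origin.

**Theorem 2.** *Let $d=2$. Suppose that $\mu$ is regular and that the law of $Y_e$ has no atoms. Then $\mathbb P(\mathscr C_\lambda)=0$ for every $\lambda>\lambda_+$.*

A preprint of OpenAI [11] proves that the planar norm $\mu$ is differentiable for every Gamma law, and this statement comes with a Lean formalization. Theorem 2 therefore applies to a Richardson infection facing any faster species with an atomless law. If that law is also exponential, we recover the theorem of Amir, Elboim and Kozma [3].

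In every dimension, an exceptional $\lambda$ would have to be unstable under perturbations that vanish at infinity. Let $|e|$ be the smaller of the $\mu$-distances from the red source to the endpoints of $e$.

**Theorem 3.** *Let $d\ge2$ and $\lambda>\lambda_+$. Let $0\le\alpha<1/2$, or $0\le\alpha<1$ if $\mu$ is regular. Give blue the passage times $Y_e/(\lambda+a(1+|e|)^{-\alpha})$. Almost surely, at most one value of $a\ge0$ leads to coexistence.*

**Remark.** These results fall short of the Häggström–Pemantle conjecture for $d\ge3$, since we do not remove the countable exceptional set there.

**Remark.** The interval $(\lambda_-,\lambda_+)$ can be nonempty in every dimension. Take $Y_e=1$ and $X_e=1+\mathrm{Bernoulli}(q)$ with $q$ small. A greedy path with steps $e_1,e_2$ gives $\mu(e_1+e_2)\le2(1+q^2)$.

On the other hand, a self-avoiding path to $ne_1$ of weight at most $(1+q^{3/2})n$ has at most $q^{3/2}n$ steps other than $e_1$, and at most $q^{3/2}n$ edges of weight $2$. The first condition leaves $\exp(O(nq^{3/2}\log\frac1q))$ paths. Each satisfies the second with probability at most $e^{-qn/8}$. Hence $\mu(e_1)\ge1+q^{3/2}$, and $\mu$ is not a multiple of $\nu=\|\cdot\|_1$.

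### 1.1. Previous works

Coexistence of two identical species was established in [7] for the planar Richardson model, and in greater generality by Garet and Marchand [5] and Hoffman [9].

For unequal Richardson rates, Häggström and Pemantle [8] excluded coexistence outside a countable set of ratios. Garet and Marchand [6] extended this to stochastically ordered families of laws. Ahlberg, Deijfen and Hoffman [1] treated all ratios in the half-plane. Amir, Elboim and Kozma [3] treated all ratios in the plane, using strict convexity of the limit shape.

In these works the strong species can be coupled to be faster on every edge. The infected region then contains the ball that the weak species would fill on its own. We assume only an inequality between the limit shapes. Each species may now delay the other, and that containment fails.

We use several earlier ideas. Countability from a monotone coupling, and encircling along a spiral, go back to [8]. From [3] we take the Mermin–Wagner perturbation of a thin blue region, and the use of shape regularity to work below the scale $\sqrt n$. Lemma 4.1 is an iterated version of their second order approximation. The additional ingredients are Propositions 1.1 and 1.3.

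### 1.2. Conventions

Exchanging the colors and rescaling time turns the case $\lambda<\lambda_-$ into $\lambda>\lambda_+$. Until Section 7 we assume that $\lambda>\lambda_+$ and that red starts at $0$. We write
$$|x|:=\mu(x),\qquad \hat x:=x/|x|,\qquad \kappa:=\lambda_+/\lambda<1,\qquad \eta:=(1-\kappa)/4.$$
Thus $\nu/\lambda\le\kappa\mu$. Distances are measured with $|\cdot|$ unless stated otherwise. Points of $\mathbb R^d$ are rounded to a nearest vertex when necessary. The positive constants $c,C$ may change from line to line and do not depend on the scale.

The infection time of $v$ is $\tau(v)$. The FPP metric with weights $\omega$ is $T_\omega$, and we put
$$f(v):=T_X(0,v).$$

A process is *admissible* if its red times are $X_e$ and its blue times are some $y_e\in(0,Y_e/\lambda]$ for which all $T_y$-balls are finite. When two admissible processes satisfy $y'\le y$, primes refer to the one with the faster blue.

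### 1.3. Sketch of proof and key propositions

The following propositions hold deterministically on an event of probability one, defined in Lemma 2.3. This event does not depend on $\lambda$.

The first converts a gain over blue's own earlier infection times into a lead over an unobstructed red infection.

**Proposition 1.1.** *Consider admissible processes with $y'\le y$, and let $0<\beta\le1$ and $c>0$. Suppose that $W$ and $S$ are infinite, and that*
$$\tau'(v)\le\tau(v)-c|v|^\beta\tag{1.1}$$
*for all but finitely many $v\in S$. Then for some $c'>0$, all but finitely many $z\in S$ belong to $S'$ and satisfy $\tau'(z)\le f(z)-c'|z|^\beta$.*

Red can only have been delayed where blue blocked it, and at such a place blue was on time. The accelerated blue arrives there early and then follows red's own geodesic.

The second proposition says that this lead decides the competition.

**Proposition 1.2.** *Let $1/2<\beta\le1$, or $0<\beta\le1$ if $\mu$ is regular. Suppose that in an admissible process infinitely many $z\in S$ satisfy $\tau(z)\le f(z)-c|z|^\beta$, for some $c>0$. Then $W$ is finite.*

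The third is our only use of planarity.

**Proposition 1.3.** *Let $d=2$ and $y=Y/\lambda$. If $W$ is infinite, then $\#\{v\in S:|v|\le n\}=O(n^{9/5})$.*

For Theorem 2, we improve blue's weight on $e$ with probability $|e|^{-19/20}$. By Proposition 1.3, blue examines too few edges to detect this change as long as red survives. Yet the change gives (1.1) with $\beta=1/20$, which destroys coexistence. Section 6 gives the details. The other two non-coexistence statements follow directly.

*Proof of Theorem 3 and Theorem 1(2).* Suppose that $a<a'$ both give coexistence. Their blue times satisfy $y_e-y'_e\ge cY_e(1+|e|)^{-\alpha}$.

For a distant $v\in S$, follow its infection path until it first reaches norm at least $|v|$. By Lemma 2.3, this part has $Y$-weight at least $c|v|$. Lemma 2.2 now gives (1.1) with $\beta=1-\alpha$. Propositions 1.1 and 1.2 imply that $W'$ is finite, a contradiction.

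With $\alpha=0$, this compares any two ratios above $\lambda_+$ on the same event of probability one. The corresponding events $\mathscr C_\lambda$ are thus almost surely disjoint, and only countably many have positive probability. ∎

### 1.4. Open problems

For regular $\mu$ and atomless $Y_e$, Section 6 would apply in any dimension given a bound $O(n^{2-c})$ in Proposition 1.3. Our argument gives no such bound for $d\ge3$. We also leave the endpoints $\lambda=\lambda_\pm$ undecided. There the two shapes touch, and the answer may depend on the order of contact.

### 1.5. AI statement

This paper was written by an AI model and has not been independently checked.

## 2. Preliminaries

### 2.1. The competition

If $u\sim v$, then $\tau(v)$ is at most $\tau(u)$ plus the time that the color of $u$ needs to cross $uv$. Every vertex other than the sources has a parent of its own color for which equality holds. Following parents gives its *lineage*. In particular $\tau\ge f$ on $W$, and in an admissible process
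$$\tau(v)\le\tau(u)+C\,T_{X+Y}(u,v)\qquad\text{for all }u,v.\tag{2.1}$$
Summing the one-edge inequality also gives the following.

**Lemma 2.1.** *Let $\pi$ be a path starting at $u$. Suppose that every vertex of $\pi$ strictly before $v$ has the color of $u$. Then $\tau(v)-\tau(u)$ is at most the weight of $\pi[u,v]$ for that color.*

**Lemma 2.2** (Monotonicity). *If $y'\le y$, then $S\subseteq S'$, $W'\subseteq W$, and $\tau'\ge\tau$ on $W'$. For $v\in S$, the time $\tau'(v)$ is at most the $y'$-weight of the unprimed lineage of $v$.*

*Proof.* Say that $v\in S$ is a blue failure at time $\tau(v)$ if $v\notin S'$ or $\tau'(v)>\tau(v)$. Say that $v\in W'$ is a red failure at time $\tau'(v)$ if $v\notin W$ or $\tau(v)>\tau'(v)$. Suppose that failures exist, and consider the earliest time at which one occurs.

Let $v$ be a blue failure at this time. Its parent is not a blue failure, so primed blue arrives at $v$ by time $\tau(v)$. Hence $v\in W'$, so $v$ is also a red failure, and minimality forces $\tau'(v)=\tau(v)$. Its primed parent is not a red failure, so unprimed red also arrives by this time. Both processes thus have a tie at $v$ and resolve it differently, which is impossible.

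Let $v$ be a red failure at the earliest time. Considering its primed parent gives $\tau(v)\le\tau'(v)$. So $v\in S$, and $v$ is a blue failure no later, which we have excluded.

The last assertion now follows from Lemma 2.1. ∎

### 2.2. Passage time estimates

Let $\omega$ be one of $X$, $Y$, $X+Y$, and let $\mu_\omega$ be its limiting norm [4]. For positive i.i.d. weights with an exponential moment, Alexander [2, Theorem 3.2] and Kesten [10, Theorem 1] give, for large $|x|$,
$$0\le\mathbb E T_\omega(0,x)-\mu_\omega(x)\le C|x|^{1/2}\log|x|,$$
$$\mathbb P\big(|T_\omega(0,x)-\mathbb ET_\omega(0,x)|\ge s|x|^{1/2}\big)\le Ce^{-cs}\qquad(s\le c|x|).$$

**Lemma 2.3.** *Almost surely, for every $\epsilon>0$, all large $n$, all $|u|,|v|\le n$ and all three choices of $\omega$,*
$$|T_\omega(u,v)-\mu_\omega(u-v)|\le n^\epsilon(1+|u-v|)^{1/2}.$$

*Proof.* For $|u-v|\ge n^\epsilon$, use the two estimates with $s=n^{\epsilon/2}$, a union bound and Borel–Cantelli. For closer pairs, use that eventually all weights within distance $Cn$ of the origin are at most $\log^2n$. ∎

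We work on this event from now on. Applying the lemma to the first exit of a path from a ball gives a constant $C_0\ge1$ with the following property.

> **(L)** Fix $\gamma>0$. For large $n$, $|u|\le n$ and $n^\gamma\le r\le n$, every path from $u$ whose $X$-weight or $Y/\lambda$-weight is at most $3r$ stays within distance $C_0r$ of $u$.

## 3. Following a red geodesic: proof of Proposition 1.1

We first show that blue can follow any chain of points along which red's arrival times grow fast enough.

**Lemma 3.1** (Keeping a lead). *Consider an admissible process and a function $g$ such that $\tau\ge g$ on $W$ and $g(v)\le g(u)+CT_{X+Y}(u,v)$ for all $u,v$. Fix $0<\beta\le1$ and $c_1>0$, and put $c_2:=\min(c_1,\eta)$. For each sufficiently small $\delta>0$ there is $R$ such that the following holds.*

*Given vertices $x_0,\dots,x_m$, set*
$$s_i:=\sum_{j<i}|x_{j+1}-x_j|,\qquad n_i:=|x_0|+s_i,\qquad G_i:=\tau(x_0)+c_1|x_0|^\beta+(1-2\eta)s_i.$$
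*Suppose that $x_0\in S$, $|x_0|\ge R$, and*
$$\delta n_i^\beta\le|x_{i+1}-x_i|\le2\delta n_i^\beta\quad(i<m),\qquad g(x_i)\ge G_i\quad(i\le m).$$
*Then every vertex $z$ within distance $2\delta n_m^\beta$ of $x_m$ is blue, and $\tau(z)\le G_m-\frac12c_2n_m^\beta$.*

*Proof.* We show by induction that $x_i$ is blue and that
$$\tau(x_i)\le\tau(x_0)+(1-3\eta)s_i.\tag{3.1}$$
Assume this for $i$. Since $s_i=0$ or $s_i\ge1$, it gives
$$G_i-\tau(x_i)\ge c_1|x_0|^\beta+\eta s_i\ge c_2n_i^\beta.$$

Put $r:=2\delta n_i^\beta$ and let $|z-x_i|\le r$. Note that $|x_i|\le n_i$. By Lemma 2.3, a $Y$-geodesic from $x_i$ to $z$ has $Y/\lambda$-weight at most $\kappa|z-x_i|+o(r)\le2r$, where the error is uniform as $R\to\infty$. By (L), it stays within $C_0r$ of $x_i$. Hence $g\ge G_i-Cr$ on this geodesic.

Choose $\delta$ so small that $(C+2)r\le\frac12c_2n_i^\beta$. If the geodesic had a first red vertex $w$, Lemma 2.1 would give
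$$\tau(w)\le\tau(x_i)+2r<G_i-Cr\le g(w),$$
contrary to our assumption on $g$. So $z$ is blue and
$$\tau(z)\le\tau(x_i)+\kappa|z-x_i|+o(r).$$
Since $\kappa=1-4\eta$, taking $z=x_{i+1}$ proves (3.1) for $i+1$. Taking $i=m$ gives the conclusion. ∎

*Proof of Proposition 1.1.* We apply Lemma 3.1 to the primed process, with $g=\tau$ and $c_1=c$. Lemma 2.2 and (2.1) verify the assumptions on $g$. Fix $\delta$ as in the lemma. Take $R$ large, and in particular large enough that (1.1) holds for all $v\in S$ with $|v|\ge R$.

Let $F:=\{v\in S:|v|<R\}$, and let $f_F$ be the $X$-distance from $0$ in $\mathbb Z^d\setminus F$. Red lineages avoid $F$, so $f_F\le\tau$ on $W$.

Since $W$ is infinite, $f_F$ is finite outside a box containing $F\cup\{0\}$. Cutting a geodesic at its last exit from this box shows that
$$f_F(z)\le f(z)+O(1)\qquad\text{as }|z|\to\infty.\tag{3.2}$$

Take a distant $z\in S$ and a path $\pi$ realizing $f_F(z)$. Among the blue vertices of $\pi$, choose $b$ maximizing $f_F-\tau$. Then $|b|\ge R$. By Lemma 2.1, the first blue vertex of $\pi$ has $f_F-\tau\ge0$. All red vertices have $f_F-\tau\le0$. So $b$ maximizes $f_F-\tau$ over the whole path, which gives
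$$\tau(b)\le f_F(b),\qquad \tau(v)\ge\tau(b)+X(\pi[b,v])\quad\text{for every }v\text{ after }b.\tag{3.3}$$

Set $x_0:=b$. Let $x_{i+1}$ be the first later vertex of $\pi$ at distance at least $\delta n_i^\beta$ from $x_i$, and stop at $x_m$ when there is none. For large $R$, Lemma 2.3 applied to each step gives $X(\pi[b,x_i])\ge(1-2\eta)s_i$. By (1.1) and (3.3),
$$G_i=\tau'(b)+c|b|^\beta+(1-2\eta)s_i\le\tau(b)+X(\pi[b,x_i])\le\min\{\tau(x_i),f_F(z)\}.$$

Since $b\in S\subseteq S'$, Lemma 3.1 applies and yields $\tau'(z)\le f_F(z)-\frac12c_2n_m^\beta$. Finally $|z|\le2n_m$, and (3.2) completes the proof. ∎

## 4. Limit shape geometry: proof of Proposition 1.2

For a regular norm, $f$ grows at nearly full rate in the radial direction on every polynomial scale.

**Lemma 4.1.** *Suppose that $\mu$ is regular, and fix $0<\gamma\le1/2$. For all large $n$ and all $x$ with $n\le|x|\le2n$,*
$$f(x+r\hat x)\ge f(x)+(1-\eta)r,\qquad r:=n^\gamma.$$

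*Proof.* Suppose that this fails along a sequence $n\to\infty$. Passing to a subsequence, assume that $\hat x\to u$.

In the strictly convex case put $\Phi:=\{u\}$. Otherwise put $\Phi:=\{v:|v|=1,\ \nabla\mu(u)\cdot v=1\}$. In both cases, if a linear functional $q\le\mu$ equals $1$ at a point of $\Phi$, then every unit vector at which $q=1$ lies in $\Phi$.

Put $x':=x+r\hat x$ and fix a large constant $K$. Define
$$L_j:=\max\{|x'|^{(2/3)^j},Kr\},\qquad 0\le j\le m,$$
where $m$ depends only on $\gamma$ and is large enough that $L_m=Kr$. On an $X$-geodesic from $0$ to $x'$, let $w_j$ be the first vertex within distance $L_j$ of $x'$. Then $w_0=0$ and $|x'-w_j|=L_j+O(1)$.

Let $v_j$ be the unit vector in the direction $x'-w_j$. Choose a linear functional $q_j\le\mu$ with $q_j(v_j)=1$.

Passage times add along the geodesic. Lemma 2.3 with $\epsilon<\gamma/6$ therefore gives
$$|w_{j+1}-w_j|+|x'-w_{j+1}|\le|x'-w_j|+o(L_{j+1}).$$
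On the other hand,
$$|x'-w_j|=q_j(x'-w_j)\le|w_{j+1}-w_j|+q_j(x'-w_{j+1}).$$
Thus $q_j(v_{j+1})\to1$. Pass to a subsequence on which all $v_j$ and $q_j$ converge. Since $v_0\to u$, induction on $j$ shows that $v_m$ converges to some $v\in\Phi$.

Finally,
$$f(x')-f(x)\ge T_X(w_m,x')-T_X(w_m,x)=r\big(K-|Kv-u|+o(1)\big).$$
In the strictly convex case $K-|Kv-u|=1$. In the differentiable case, convexity gives
$$K-|Kv-u|\ge\nabla\mu(v-u/K)\cdot u\ge1-\eta/2$$
for $K$ large. Here we used $\nabla\mu(v)=\nabla\mu(u)$ and the uniform continuity of $\nabla\mu$ near the unit sphere. Either case contradicts the assumed failure. ∎

**Lemma 4.2** (Escape routes). *Let $\beta$ be as in Proposition 1.2. There is $K$ such that whenever $|w|\ge K|z|$, some unit speed curve $\xi$ from $z$ to $w$ satisfies*
$$f(\xi(t))\ge f(z)+(1-\eta)t-o(|z|^\beta).\tag{4.1}$$
*The error is uniform in $w$ and $t$ as $|z|\to\infty$.*

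*Proof.* The unit sphere is compact and connected. So there are unit vectors $u_0=u_1=\hat z,u_2,\dots,u_m=\hat w$ with $|u_{i+1}-u_i|\le\eta/8$, where $m$ depends only on $\eta$ and $\mu$. Put $K:=2^m$. Join the points $2^i|z|u_i$ by segments, and then continue radially to $w$.

At a fraction $\theta$ of the $i$th segment, the norm has increased by at least $2^i|z|\theta(1-\eta/4)$. The length traveled on that segment is at most $2^i|z|\theta(1+\eta/4)$. Hence
$$|\xi(t)|\ge|z|+(1-\eta/2)t.$$
With Lemma 2.3, this proves (4.1) for $t\ge|z|$.

For $t\le|z|$ we have $\xi(t)=z+t\hat z$. If $\beta>1/2$, Lemma 2.3 again suffices. If $\mu$ is regular, sum Lemma 4.1 over steps of length $|z|^{\beta/2}$. The final incomplete step costs $O(|z|^{\beta/2})$. ∎

*Proof of Proposition 1.2.* Take a distant $z\in S$ with $\tau(z)\le f(z)-c|z|^\beta$. We show that every vertex $w$ with $|w|\ge K|z|$ is blue.

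We use Lemma 3.1 with $g=f$, $c_1=c/2$ and $x_0=z$. Along the curve of Lemma 4.2, choose successive rounded points $x_i=\xi(t_i)$ with the required spacings, until $w$ is within $2\delta n_m^\beta$ of $x_m$.

Rounding changes each step by $O(1)$, so $t_i\ge(1-\eta)s_i$ for large $|z|$. By (4.1),
$$f(x_i)\ge\tau(z)+\tfrac c2|z|^\beta+(1-2\eta)s_i=G_i.$$
Lemma 3.1 shows that $w$ is blue. ∎

## 5. Planarity: proof of Proposition 1.3

In this section $d=2$, $y=Y/\lambda$, and $W$ is infinite. A vertex is *healthy* at time $t$ if $\tau>t$. A set *touches* a color at time $t$ if it is adjacent to a vertex of that color with $\tau\le t$.

**Lemma 5.1.** *At no time are there three disjoint, infinite, connected sets of healthy vertices that each touch both colors.*

*Proof.* Suppose that there are. In each set choose a finite connected subset touching both colors. Take a box containing these subsets and all infected vertices. Extend each subset within its set until it reaches the boundary of the box.

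Now consider the current red set, the current blue set and the exterior of the box. Each is connected, and each is adjacent to all three extended subsets. These six disjoint sets form a $K_{3,3}$ minor of $\mathbb Z^2$, contradicting planarity. ∎

We deduce that the two species cannot slow each other down by much.

**Lemma 5.2.** *We have $\tau(z)=|z|+O(|z|^{4/5})$.*

*Proof.* Proposition 1.2 with $\beta=4/5$, the inequality $\tau\ge f$ on $W$, and Lemma 2.3 give
$$\tau(z)\ge|z|-2|z|^{4/5}\tag{5.1}$$
for all distant $z$.

For the upper bound put $n:=|z|$, $r:=n^{1/2}$, $M:=\lfloor n^{1/4}\rfloor$ and $r^+:=r+n^{0.26}$. Take $M$ parallel half-lines $a_j+[0,\infty)\hat z$, spaced $Ar$ apart, with $|a_j|\le CMr$. Here $A$ is a large constant.

Let $P_j(s)$ be the set of vertices within Euclidean distance $1$ of $a_j+[s,\infty)\hat z$. It is infinite and connected. By (2.1), all the $a_j$ are infected by time $t_0:=CMr$. For $t_0\le t\le2n$, define
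$$h_j(t):=\inf\{s\ge0:P_j(s)\text{ is healthy at time }t\}.$$
By (5.1), $h_j(t)\le3n$. We claim that for each such $t$, all but at most two indices satisfy
$$h_j(t+r^+)\ge h_j(t)+r.\tag{5.2}$$

At time $t$ there is an infected vertex $x_j$ within Euclidean distance $1$ of $a_j+h_j(t)\hat z$. The vertex $w_j:=a_j+(h_j(t)+r)\hat z$ is healthy. Let $U_j$ be the component of $w_j$ among the healthy vertices within distance $3C_0r$ of $x_j$.

For large $A$, the sets $U_j\cup P_j(h_j(t)+r)$ are disjoint. By Lemma 5.1, all but at most two of the $U_j$ touch exactly one color.

Fix such a $j$, and take a geodesic from $x_j$ to $w_j$ for the weights of that color. Both species have limiting norm at most $\mu$, so its weight is at most $r^+$. By (L), it stays within $C_0r$ of $x_j$. Let $v$ be its last vertex infected by time $t$. Everything after $v$ lies in $U_j$, so $v$ has the color touched by $U_j$.

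Suppose that the other color appears after $v$, first at $w$. Lemma 2.1 gives $\tau(w)\le t+2r$. By (L), the part of the lineage of $w$ that is healthy at time $t$ stays within $C_0r$ of $w$. It therefore lies in $U_j$. The parent of its first vertex shows that $U_j$ touches the other color, a contradiction. Hence $\tau(w_j)\le t+r^+$, which proves (5.2).

Apply (5.2) in $k:=\lceil(1+3/M)n/r\rceil$ successive rounds starting at $t_0$. Some index fails in at most $2k/M$ rounds. For this index, $h_j\ge n$ by time
$$t_0+kr^+\le n+O(n^{0.76}).$$
By (5.1), at that time we also have $h_j\le n+O(n^{4/5})$. So an infected vertex lies within $O(n^{4/5})$ of $z$, and (2.1) gives the upper bound. ∎

*Proof of Proposition 1.3.* Let $n$ be large. By Lemma 5.2 we can take $\ell=Cn^{4/5}$ such that $\tau(v)$ is within $\ell$ of $|v|$ whenever $|v|\le2n$. Also $\tau(v)>n$ whenever $|v|>2n$.

Consider $z\in S$ with $n\le|z|\le n+\ell$. Put $K:=4/(1-\kappa)$ and $z':=z+K\ell\hat z$. A $Y$-geodesic $\pi$ from $z$ to $z'$ has blue weight at most $(K-4)\ell+o(\ell)$. However,
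$$\tau(z')-\tau(z)\ge(K-2)\ell-O(1).$$
By Lemma 2.1, $\pi$ must contain a red vertex $w$. By (L), $\pi$ stays within $C_0K\ell$ of $z$.

Put $t:=n-(C_0K+2)\ell$. Let $V(z)$ be the union of:

- the path $\pi$;
- the parts of the lineages of $z$ and $w$ that are healthy at time $t$;
- the vertices within Euclidean distance $1$ of the ray $[1,\infty)z$.

At time $t$, this set is infinite, connected and healthy, and it touches both colors. The two lineage pieces have weight $O(\ell)$. So by (L), $V(z)$ lies within $C\ell$ of the ray.

For unit vectors $u,u'$ and $s,s'\ge n$, the triangle inequality gives $|su-s'u'|\ge\frac n2|u-u'|$. Hence $V(z_1)$ and $V(z_2)$ are disjoint when $|z_1-z_2|\ge C'\ell$, for a large constant $C'$.

By Lemma 5.1, the blue vertices with $n\le|z|\le n+\ell$ are therefore covered by two balls of radius $C'\ell$. There are $O(\ell^2)$ of them. Summing over such annuli gives $O(n^{9/5})$. ∎

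## 6. Mermin–Wagner: proof of Theorem 2

Fix a large $N$ and put $\delta_e:=|e|^{-19/20}$ for $|e|>N$, and $\delta_e:=0$ otherwise. Let $\tilde Y$ be an independent copy of $Y$. Independently for each edge, set
$$Y'_e:=\begin{cases}\min(Y_e,\tilde Y_e)&\text{with probability }\delta_e,\\ Y_e&\text{otherwise.}\end{cases}$$
We compare the processes with blue times $Y/\lambda$ and $Y'/\lambda$.

**Lemma 6.1.** *Almost surely on $\mathscr C_\lambda$, the set $W'$ is finite.*

**Lemma 6.2.** *We have $\liminf_{N\to\infty}\mathbb P(W'\text{ is infinite})\ge\mathbb P(W\text{ is infinite})$.*

*Proof of Theorem 2.* Since $W'\subseteq W$, Lemma 6.1 gives
$$\mathbb P(\mathscr C_\lambda)\le\mathbb P(W\text{ is infinite})-\mathbb P(W'\text{ is infinite}).$$
By Lemma 6.2, the right side tends to zero as $N\to\infty$. ∎

*Proof of Lemma 6.1.* Since the law of $Y_e$ has no atoms, there are $b_1<b_2$ with
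$$0<\mathbb P(Y_e\le b_1)<\mathbb P(Y_e\le b_2)\le10^{-3}.$$
Consider the event that some self-avoiding path of length $m$ from the blue source has at least $m/2$ edges with $Y_e\le b_2$. Its probability is at most $4^m2^m10^{-3m/2}$. So almost surely it fails for all large $m$.

Condition on $X$ and $Y$, and take a distant $v\in S$. For a small $c>0$, the first $\lfloor c|v|\rfloor$ edges of its lineage have $|e|\le|v|$. At least $c|v|/3$ of them satisfy both $|e|>N$ and $Y_e>b_2$.

These edges independently receive $Y'_e\le b_1$, each with probability at least $c|v|^{-19/20}$. By Chernoff's bound and Lemma 2.2,
$$\tau'(v)\le\tau(v)-c|v|^{1/20},$$
except with conditional probability at most $\exp(-c|v|^{1/20})$. Borel–Cantelli gives (1.1) with $\beta=1/20$. Since $\mu$ is regular, Propositions 1.1 and 1.2 show that $W'$ is finite. ∎

*Proof of Lemma 6.2.* Fix $\epsilon>0$. Let $A$ be the event that $W$ is infinite and
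$$\sum_{e\text{ with an endpoint in }S}\delta_e^2\le\epsilon.$$
Let $A'$ be the same event for the primed process. Since $19/10>9/5$, Proposition 1.3 shows that $\mathbb P(A)\to\mathbb P(W\text{ is infinite})$ as $N\to\infty$.

The law of $\min(Y_e,\tilde Y_e)$ has a density with values in $[0,2]$ with respect to the law of $Y_e$. So the law of $Y'_e$ has a density $\rho_e$ with $|\rho_e-1|\le\delta_e$.

Reveal all of $X$ and run the competition. Reveal $Y_e$ when $e$ first acquires a blue endpoint, using a fixed order for simultaneous edges. Stop if the next edge would take the sum of $\delta_e^2$ over the revealed edges above $\epsilon$. This exploration determines whether $A$ occurs.

Let $L_k$ be the product of $\rho_e(Y_e)$ over the first $k$ revealed edges, held constant once the exploration ends. It is the likelihood ratio of the primed exploration with respect to the unprimed one, and it is a martingale of mean one.

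Each edge is chosen before its weight is seen, and $\mathbb E\rho_e(Y_e)^2\le e^{\delta_e^2}$. Thus $L_k^2\exp(-\sum\delta_e^2)$ is a supermartingale, where the sum runs over the same edges. It follows that $\mathbb EL_k^2\le e^\epsilon$.

So $L_k$ converges in $L^2$ to the likelihood ratio $L_\infty$ of the full exploration, and
$$|\mathbb P(A')-\mathbb P(A)|\le\mathbb E|L_\infty-1|\le\sqrt{e^\epsilon-1}.$$
On $A'$ the set $W'$ is infinite. Let $N\to\infty$ and then $\epsilon\to0$. ∎

## 7. Crossing shapes: proof of Theorem 1(1)

This part is a direct use of the shape theorem. Number the species $1,2$, with norms $\mu_1:=\mu$ and $\mu_2:=\nu/\lambda$. Since $\lambda_-<\lambda<\lambda_+$, there are vectors $u_1,u_2$ and $\gamma>0$ such that
$$\mu_i(u_i)=1,\qquad \mu_j(u_i)\ge1+\gamma\quad(j\ne i).$$
Start species $i$ at $nu_i$. It suffices to show that almost surely both species survive for all large $n$.

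Fix $i$ and a small $\delta>0$. Put $t_k:=n(1+\delta)^k$ and $x_k:=t_ku_i$. We prove by induction that $x_k$ belongs to species $i$ and that
$$\tau(x_k)\le(1+\delta)(t_k-n).$$

By Lemma 2.3 and (L), a geodesic for species $i$ from $x_k$ to $x_{k+1}$ has weight at most $(1+\delta)\delta t_k$ and stays within $C\delta t_k$ of $x_k$. Suppose that it meets species $j$, first at $w$. Lemma 2.1 gives $\tau(w)\le(1+\delta)(t_{k+1}-n)$.

The lineage of $w$ starts at $nu_j$, so Lemma 2.3 also gives
$$\tau(w)\ge\mu_j(t_ku_i-nu_j)-C\delta t_k\ge(1+\gamma-C\delta)t_k-n.$$
For small $\delta$ these two bounds are incompatible. Thus the whole geodesic belongs to species $i$, and Lemma 2.1 completes the induction. ∎
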